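\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Classification of Locally Semigraphical Translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the properly embedded translators in $\RR^3$ whose mean curvature
vanishes exactly on vertical lines, assuming that the tangent plane turns
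through a finite angle along each line. Such a surface either is semigraphical,
and so belongs to one of five known families, or belongs to a new family of
doubly periodic translators. We find the exact range of parameters for which the
new surfaces exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\bf translator} is a surface $M\subset\RR^3$ with $\vec H=-\ee_3^\perp$, so
that $M-t\ee_3$ moves by mean curvature. Equivalently \cite{Ilm}, $M$ is minimal
for the metric $e^{-z}\delta_{ij}$. The graph of $u(x,y)$ is a translator when
\begin{equation}\label{eq}
 \Div(Du/W)=-1/W,\qquad W=\sqrt{1+|Du|^2},
\end{equation}
and we then call $u$ a {\bf solution}.

Hoffman, Mart\'in and White \cite{HMW2} call a connected, properly embedded
translator {\bf semigraphical} if deleting a nonempty discrete family of vertical
lines leaves a graph. Their work \cite{HMW1,HMW2} was completed by Mart\'in,
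S\'aez, Tsiamis and White \cite[Theorem 1]{MSTW}: the semigraphical translators
are the surfaces (1)--(5) listed below, and each is determined by one or two
parameters.

To be a graph is a global condition. Since $|H|=|\nu\cdot\ee_3|$, its local
counterpart is $H\neq0$. For complete translators the local condition implies the
global one, by a theorem of Spruck and Xiao \cite{SX}. This paper determines what
happens when vertical lines are present. We call a connected, properly embedded,
nonplanar translator {\bf locally semigraphical} if $\{H=0\}$ is a nonempty union
of vertical lines and the tangent plane turns through a finite total angle along
each of them. Every semigraphical translator is of this kind.

Two more definitions are needed. Let $P$ be a parallelogram with angle $\gamma$
and with two opposite sides marked. Suppose the unmarked sides have length $\ell$
and are a distance $\omega$ apart. By \cite{HMW1}, if $\omega<\pi$ there is
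exactly one value $\ell=L(\gamma,\omega)$ for which $P$ carries a solution that is
$+\infty$ on the marked sides and $-\infty$ on the others. This {\bf Scherk
solution} is unique up to a constant. If $\omega\ge\pi$ there is none, and we put
$L=\infty$. We say that $P$ is {\bf long} if $\ell>L(\gamma,\omega)$.

Next, let $\tau=(a,0)$ and $Q=(c,w)$ with $a,w>0$, and let
\[
 \Omega_Q=\{sQ+(x,0): 0<s<1,\ x>0\}.
\]
Let $P(Q)$ be the parallelogram with vertices $0,Q,\tau,\tau-Q$, in which the
sides $[0,Q]$ and $[\tau,\tau-Q]$ are marked. For an integer $k\ge1$, a {\bf
shingled Scherkenoid} of type $(a,Q,k)$ is a locally semigraphical translator that,
after a rigid motion preserving $\ee_3$, has the following form. It contains the
vertical lines over $\ZZ\tau+\ZZ Q$, and over $\{0<y<w\}$ it is the disjoint union
of graphs of functions
\[
 u_n:\Omega_Q+n\tau\to\RR\qquad(n\in\ZZ).
\]
Each $u_n$ is $+\infty$ on the slanted side, is $-\infty$ on the upper side and on
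the lower side beyond $(n+k)\tau$, and is finite on the remaining $k$ open segments
of the lower side. Reflection in the lines determines the rest of the surface,
which is doubly periodic. Infinitely many sheets lie over each point of
$\Omega_Q$, so it is not semigraphical.

\begin{theorem}\label{main}
A locally semigraphical translator in $\RR^3$ is one of the following:
\begin{enumerate}[\upshape(1)]
\item a Scherk translator;
\item a Scherkenoid;
\item a translating helicoid;
\item a pitchfork;
\item a trident;
\item a shingled Scherkenoid.
\end{enumerate}
For every $k\ge1$, a shingled Scherkenoid of type $(a,Q,k)$ exists if and only if
$w\ge\pi$ and $P(Q)$ is long. Given $a>0$ and $w\ge\pi$, this is the case for all
sufficiently negative $c$.
\end{theorem}

\begin{corollary}
Let $M$ be a connected, properly embedded translator.
\begin{enumerate}[\upshape(i)]
\item If deleting a nonempty discrete family of vertical lines leaves a surface
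each of whose components is a graph, then $M$ is semigraphical or is a shingled
Scherkenoid with $k=1$. Both occur.
\item If $M$ is locally semigraphical and its vertical lines are coplanar, then
$M$ is semigraphical. If it is locally semigraphical and has finite entropy, then
it is a pitchfork or a trident.
\end{enumerate}
\end{corollary}

Indeed, in (i) the turning angles are at most $2\pi$. A shingled Scherkenoid has a
turning angle in $(k\pi,(k+1)\pi)$, and for $k=1$ its components are graphs over
Z-shaped unions of two half-strips. For (ii), the surfaces (1), (2), (3) and (6)
are asymptotic to infinitely many parallel planes.

The hypothesis of finite turning cannot be dropped, as Halldorsson's screw-motion
invariant translators containing their axis show \cite{Hal}. We do not classify
the examples with infinite turning, and we do not claim that a shingled
Scherkenoid is determined by its type. The surfaces (1)--(5) enter only at the end
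of the classification: we prove that $M$ is semigraphical or shingled, and then
quote \cite{MSTW}. Other recent rigidity theorems concern translators in slabs
with finite genus and entropy \cite{GMM1,GMM2}, or with a vertical period
\cite{CO}. The surfaces (6) belong to neither class.

Here is the idea of the proof. Let $g(p)$ be the distance from $p\in M$ to the
next point of $M$ directly above it. If $M$ is not semigraphical, then $g$ is
finite somewhere. It obeys the maximum principle, so its infimum is approached at
infinity. Two nonexistence theorems (\S\ref{wedge-section}), one of which extends
the yeti theorem of \cite{MSTW}, force the unbounded pieces of $M$ to lie over
strips and half-strips. The infimum can then escape only along an infinite nest of
grim reapers, and this leads to the sixth family (\S\ref{class-section}). We
construct that family by Perron's method (\S\ref{exist-section}).

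\section{Maximum Principles}

If $f$ is a function on $\RR^3$, then on any translator
\[
 \cL f:=\Delta f-\nabla z\cdot\nabla f=\tr_M D^2f-f_z .
\]
So affine functions of $(x,y)$ are $\cL$-harmonic, while $x^2+2z$, $x^2+y^2+4z$
and $e^z$ are $\cL$-superharmonic. The difference of two solutions obeys the strong
maximum principle, and a solution has no local minimum. We use the classification
\cite{HIMW}: a complete translating graph is the bowl, a strictly concave
$\Delta$-wing over a strip of width $w>\pi$, or a tilted grim reaper over a strip
of width $w\ge\pi$. The last has slope $\pm\sigma(w)=\pm\sqrt{(w/\pi)^2-1}$ along
the strip. We also use the flux formula
\begin{equation}\label{flux}
 \int_{\partial D}\frac{Du}{W}\cdot n=-\int_D\frac1W .
\end{equation}
As in \cite{JS}, the boundary integrand equals $\pm1$ on a side where
$u=\pm\infty$; see Lemma~\ref{convex}.

An {\bf extended solution} is a continuous function with values in
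$(-\infty,\infty]$ that is a solution where it is finite. The first lemma is a
half-space theorem in the spirit of \cite{CM}.

\begin{lemma}\label{halfspace}
An extended solution that is bounded below on a closed half-plane is identically
$+\infty$ there.
\end{lemma}

\begin{proof}
Say $U\ge0$ on $\{y\ge0\}$. On the graph, $\eps(x^2+y^2+4z)-y$ is proper,
superharmonic, and nonnegative where $y=0$. So it is nonnegative. Let $\eps\to0$.
\end{proof}

Superlevel sets of solutions need not be convex \cite{LLMQ}, but they are convex
up to a bounded error.

\begin{lemma}\label{triangle}
Let $U$ be an extended solution on a simply connected domain $\Omega$, and let
$K\subset\{U\ge m\}$ be path-connected. Let $\Delta\subset\Omega$ be a closed
triangle with vertices in $K$. For $p\in\Delta$, let $d$ be the least distance
from $p$ to a line spanned by a side of $\Delta$ not contained in $K$. Then
\[
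 U(p)\ge m+\log\sin\min(d,\pi/2).
\]
\end{lemma}

\begin{proof}
We may assume that $p\notin K$, that $d>0$, and that some side is not in $K$. Join
the vertices cyclically by three paths in $K$, using a side itself whenever it lies
in $K$, and letting the last path retrace the other two. This loop has winding
number $0$ about $p$, while $\partial\Delta$ has winding number $\pm1$. So one of
the paths, $\gamma$, together with its side, winds around $p$. Let $\Lambda$ be the
line of that side. The component $D$ of $\RR^2\setminus(\gamma\cup\Lambda)$
containing $p$ is bounded, and $\overline D\subset\Omega$.

Put $\phi=\log\sin\min(\operatorname{dist}(\cdot,\Lambda),\pi/2)$. Then
$U-\phi\ge m$ on $\partial D$. At an interior minimum of $U-\phi$, either a grim
reaper touches $U$ from below or $U$ has a local minimum. By the strong maximum
principle the set of interior minima is open and closed in $D$. Hence
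$U-\phi\ge m$ in $D$.
\end{proof}

\begin{lemma}\label{finger}
Suppose $\gamma''=-\kappa(1+\gamma'^2)$ and $|\xi'|+|\xi''|<\kappa$. Then
$f=x-\xi(z)-\gamma(y)$ has no local maximum on a translator.
\end{lemma}

\begin{proof}
At a critical point the normal is parallel to $(1,-\gamma',-\xi')$, so
$|\nabla y|^2\ge(1+\gamma'^2)^{-1}$. Thus
$\cL f=-\gamma''|\nabla y|^2-\xi''|\nabla z|^2+\xi'>0$.
\end{proof}

The next lemma is an integral form of the cut-and-paste argument in \cite{HMW2}.

\begin{lemma}\label{compare}
Let $D$ be a bounded domain, $u_1$ a smooth supersolution that is bounded below,
and $u_2$ a smooth subsolution. Suppose that $(e^{-u_1}-e^{-u_2})_+$ tends to $0$
at all but finitely many points of $\partial D$. Then $u_1\ge u_2$, or else
$u_1-u_2$ is constant.
\end{lemma}

\begin{proof}
Let $v_i=e^{-u_i}$, $\phi=v_1-v_2$, and let $\nu_i$ be the upward normals. Let
$0\le\chi\le1$ vanish near the exceptional points. Test the two inequalities with
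$\chi(\phi-\eps)_+$ and subtract. This gives
\[
 \int_{\{\phi>\eps\}}\chi\,(v_1W_1+v_2W_2)(1-\nu_1\cdot\nu_2)
 \le 2\sup v_1\int|D\chi|+\eps|D| .
\]
Let $\chi\to1$ with $\int|D\chi|\to0$, and then let $\eps\to0$. We find that
$Du_1=Du_2$ on $\{u_1<u_2\}$, so this set is open and closed.
\end{proof}

In every application, the boundary values exclude the second alternative.

\begin{lemma}\label{long}
Let $P$ be a parallelogram with two opposite sides marked.
\begin{enumerate}[\upshape(a)]
\item If $P$ is not long, it carries a solution that is $-\infty$ on the unmarked
sides.
\item If $P$ is long, then lengthening its marked sides slightly at both ends gives
a concentric parallelogram $P'$ with a centrally symmetric solution that is bounded
below and is $+\infty$ on the marked sides.
\item $P$ is long if and only if it carries a solution that is bounded below and is
$+\infty$ on the marked sides. In that case the unmarked sides are longer than the
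marked ones and are less than $\pi$ apart.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), restrict a Scherk solution or a tilted grim reaper of the same width.

For (b), we check that $L(\gamma,\cdot)$ is continuous on $(0,\pi)$ and tends to
$\infty$ at $\pi$. Let $\omega_n\to\omega\in(0,\pi]$ and
$L(\gamma,\omega_n)\to L$. By uniqueness the Scherk solutions are centrally
symmetric, so their gradients vanish at the center. As in the proof of
\cite[Theorem 3.1]{HMW1}, a subsequence converges to a graph, and $L>0$. If
$L<\infty$ the limit is a Scherk solution, so $\omega<\pi$ and
$L=L(\gamma,\omega)$. If $L=\infty$ it is a complete graph, so $\omega=\pi$.
Consequently, if $P$ is long, then $\ell=L(\gamma,\omega^*)$ for some
$\omega^*>\omega$. Restrict that Scherk solution to a parallelogram of width
between $\omega$ and $\omega^*$.

For (c), a solution $u$ as stated and a solution $v$ as in (a) cannot coexist,
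since Lemma~\ref{compare} would give $u\ge v+C$ for every $C$. The assertion about
lengths follows from \eqref{flux} for the Scherk solution.
\end{proof}

\section{Nonexistence in Wedges and Half-Planes}\label{wedge-section}

\begin{theorem}\label{wedge}
Let $\Omega$ be a convex domain bounded by a segment and two nonparallel rays. No
solution on $\Omega$ is $-\infty$ on one ray and $+\infty$ on the other.
\end{theorem}

\begin{theorem}\label{yeti}
Let $b,x_0\ge0$, and put
\[
 \Omega_+=\{x>0,\ y>-b\},\qquad \Omega=\Omega_+\cup\{y>0\}\cup\{x<0\}.
\]
There is no extended solution $U$ on $\Omega$ such that
\begin{enumerate}[\upshape(i)]
\item $U$ is finite on $\Omega_+\cup\{y>0\}$;
\item $U$ has boundary value $-\infty$ on $\{x>x_0,\ y=-b\}$;
\item $U(-p)\ge U(p)$ for all $p\in\Omega_+$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $b=0$ and $U=+\infty$ on the third quadrant. It follows that no solution on a
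half-plane is $+\infty$ on one boundary ray and $-\infty$ on an opposite one,
whatever happens between them. The case of adjacent rays is the nonexistence of the
yeti \cite[\S5]{MSTW}. Our proof is different. Its iteration is modeled on Wang's
proof that thin convex ancient solutions lie in slabs \cite{Wan}, with
Lemma~\ref{triangle} in place of convexity.
\end{remark}

\begin{lemma}\label{reach}
Let $u$ be a solution on $\{x\ge0,\ 0<y\le\eps(1+x)\}$ with boundary value
$-\infty$ on $\{x\ge0,\ y=0\}$. For each large $N$ and all sufficiently large $t$,
there is a path in $\{u>-t,\ x>0,\ y\le\sqrt t\}$ from $(1,\eps)$ to the line
$x=N\sqrt t$.
\end{lemma}

\begin{proof}
Put $R=N\sqrt t$, $\kappa=4N/\sqrt t$, $\vartheta=\arcsin e^{-4N^2}$, and
\[
 \gamma(y)=\frac1\kappa\log\frac{\sin(\kappa y+\vartheta)}{\sin\vartheta},
 \qquad 0\le y\le y_1:=\frac{\pi/2-\vartheta}{\kappa}.
\]
Then $\gamma$ increases concavely from $0$ to $R$, and $\gamma'(0)=\cot\vartheta$
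does not depend on $t$. The region $\{\gamma(y)\le x\le R\}$ lies below the line
$y=xy_1/R$, so $u$ is defined on it if $N$ is large. Choose $\xi\ge0$ with $\xi=R$
for $z\le-t$, $\xi=0$ for $z\ge-t/2$, and $|\xi'|+|\xi''|<\kappa$.

Let $y_t$ be the largest $y<\eps$ with $u(1,y)=-t/2$. Since $y_t\to0$, the function
$f=x-\xi(u)-\gamma(y)$ is positive at $(1,y_t)$ for large $t$. On $\{f>0,\ x<R\}$
we have $u>-t$, $x>0$ and $y<y_1\le\sqrt t$. By Lemma~\ref{finger}, the component
of this set containing $(1,y_t)$ must reach $x=R$.
\end{proof}

\begin{lemma}\label{sweep}
Let $U$ be an extended solution on a simply connected domain $\Omega$, with
$U\ge m$ on a ray $\mathcal R$ that starts at $o$ and along which $y$ increases.
Suppose that for every large $N$ there are arbitrarily large $t$ such that $o$ is
joined in $\{U>-t\}$ to a point $P$ with $x(P)=N\sqrt t$ and $|y(P)|\le\sqrt t$.
Suppose also that the closed convex hull $S$ of $\mathcal R\cup\{P\}$ lies in
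$\Omega$. Then $U\ge m$ on the part of the sector spanned by $\mathcal R$ and
$\ee_1$ where $y>y(o)+\pi/2$.
\end{lemma}

\begin{proof}
Let $S(d)$ be the set of points of the half-strip $S$ at distance more than $d$
from the lines of its two sides other than $\mathcal R$. Apply
Lemma~\ref{triangle} with vertices $o$, $P$ and a point tending to infinity on
$\mathcal R$. This gives $U\ge-t$ on $S(\pi/2)$.

Let $\rho^2=4(t+m)$ and $q\in S(\rho+\pi/2)$. Comparison with the subsolution
$m-|p-q|^2/4$ on $B(q,\rho)\cap S$ gives $U(q)\ge m$. For large $N$, the convex set
$S(\rho+\pi/2)$ meets $\mathcal R$ and contains a point $P'=P+O(\sqrt t)$. Apply
Lemma~\ref{triangle} again, with $P'$ in place of $P$ and at level $m$, and let
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wedge}]
Put the ray with value $-\infty$ on the $x$-axis, pointing right, with
$\Omega\subset\{y>0\}$. Extend the solution by $+\infty$ across the other ray.
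Lemmas~\ref{reach} and~\ref{sweep}, with $\mathcal R$ a tail of that other ray, show
that the extension is bounded below on a half-plane $\{y\ge C\}$. This contradicts
Lemma~\ref{halfspace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yeti}]
Suppose $U$ exists. Throughout, $t$ is large. Put $o=(0,1)$ and
\[
 Y(t)=\sup\{y: U\ge-t\text{ on }\{0\}\times[1,y]\}.
\]
Then $Y$ is nondecreasing and tends to $\infty$. Let $K_t$ be the component of
$\Omega_+\cap\{U>-t\}$ containing $(1,1)$. By (iii), $K_t$, $-K_t$ and $o$ lie in
one path component of $\{U>-t\}$. By Lemma~\ref{reach}, for each large $N$ and all
large $t$,
\begin{equation}\label{far}
 K_t\text{ contains a point with } x=N\sqrt t,\ |y|\le\sqrt t .
\end{equation}
If some $Y(t)$ were infinite, then Lemma~\ref{sweep}, applied on both sides of the
$y$-axis, would bound $U$ below on $\{y\ge3\}$. This contradicts
Lemma~\ref{halfspace}, so $Y$ is finite.

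\begin{claim}\label{step}
Suppose $P=(\ell,s\ell)\in K_t$, where $|s|\le1$ and $16\sqrt t\le\ell\le t$. Let
$\delta=\sqrt t/\ell$. Then $Y(3t/2)\ge(1-3\delta)Y(2t)$.
\end{claim}

Write $Y=Y(2t)$ and $\eta=y-sx$, and let
\[
 D=\{|x|\le\ell/2,\ \ 6\le\eta\le Y(1-\delta-|x|/\ell)\}.
\]
Apply Lemma~\ref{triangle} at level $-2t$ to the two triangles with vertices $o$,
$(0,Y)$, $\pm P$. On $D$ we have $d\ge t^{-1/2}$, so $U\ge-3t$ there. The same lemma
at level $-t$, with $(0,30)$ in place of $(0,Y)$, gives $U\ge-t$ on the base
$D\cap\{\eta=6\}$. With $\eps=Y/(4\delta\ell^2)$, consider the superharmonic function
\[
 f=\eta+\eps\bigl(x^2+2(z+3t)\bigr)+Ye^{z+t}-(1-2\delta)Y
\]
on the graph over $D$. On the base, $Ye^{z+t}\ge Y$. On the vertical sides,
$\eps x^2\ge Y$. On the upper sides, $f\ge\delta Y-Y|x|/\ell+\eps x^2\ge0$. Also
$f\to\infty$ where $U\to\infty$. Hence $f\ge0$. If $(0,y)\in D$ and
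$U(0,y)\le-3t/2$, it follows that
\[
 y\ge(1-2\delta)Y-3\eps t-Ye^{-t/2}\ge(1-3\delta)Y .
\]
This proves Claim~\ref{step}.

By \eqref{far} and Claim~\ref{step}, $Y(4t/3)/Y(t)\to1$. Therefore
\[
 Z:=Y(t)+5\le t^{1/10}.
\]

\begin{claim}\label{longer}
$K_t$ contains a point with $x=t^{2/3}$ and $|y|\le x$.
\end{claim}

Let $\mathcal C=\{x\ge1,\ |y|\le x\}$. For
$P_i=(x_i,y_i)\in K_t\cap\mathcal C$ we first show that
\begin{equation}\label{det}
 |x_1y_2-x_2y_1|\le(x_1+x_2)Z .
\end{equation}
The segment $[-P_1,P_2]$ meets the $y$-axis at
$y_*=(x_1y_2-x_2y_1)/(x_1+x_2)$. Suppose $y_*>Z$. The triangle with vertices
$o,-P_1,P_2$ lies in $\Omega$ and its sides have slope at most $2$. So
Lemma~\ref{triangle} gives $U\ge-t$ on $\{0\}\times[6,y_*-5]$, contrary to the
definition of $Y(t)$. Exchanging $P_1$ and $P_2$ completes the proof of \eqref{det}.

By \eqref{far} there is $P_0\in K_{t/2}$ with $\sqrt t\le x\le t^{2/3}$ and
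$|y|\le x/4$. By \eqref{det} with $P_0$, points of $K_t\cap\mathcal C$ with $x\ge4Z$
satisfy $|y|\le3x/4$. So the component $F$ of $K_t\cap\{x>4Z\}$ containing $P_0$
lies in $\mathcal C$.

If the claim fails, then $x<t^{2/3}$ on $F$, and $\overline F$ is compact in
$\Omega_+$ by (ii). Rotate to coordinates $(x',y')$ in which a point of
$\overline F$ maximizing $x$ lies on the positive $x'$-axis. By \eqref{det},
$|y'|\le2Z$ on $F$. Apply Lemma~\ref{finger} with $\kappa=1/(2Z)$ and
\[
 \gamma=2Z\log\cos\frac{y'}{2Z}\in[-2Z,0],\qquad
 \xi=8Z+2t^{2/3}\exp\bigl(-(z+t)t^{-5/6}\bigr).
\]
For $z\ge-t$ we have $|\xi'|+|\xi''|\le4t^{-1/6}<\kappa$. On $\partial F$, either
$U=-t$ or $x=4Z$, and in both cases $x'-\xi(U)-\gamma\le0$. So this inequality holds
on $F$. At $P_0$ it gives $x'\le9Z$, whereas $x'(P_0)\ge\sqrt t/2$. This proves
Claim~\ref{longer}.

The two claims give $Y(3t/2)\ge(1-3t^{-1/6})Y(2t)$. Iterating, we find that $Y$ is
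bounded, a contradiction.
\end{proof}

\section{Edges and Vertices}

Let $\Pi(x,y,z)=(x,y)$ and $h=\nu\cdot\ee_3$. Where $h\ne0$, pulling back by $\Pi$
gives a translator a {\bf flat metric}. For results like the next lemma, see
\cite{HRS,Sha,HMW1}.

\begin{lemma}\label{convex}
Let $K\subset\RR^2$ be open and convex. Let $\Gamma$ be a connected translator,
properly embedded in $K\times\RR$, on which $h\ne0$. Then $\Gamma$ is the graph of a
function $u$ over a convex domain $\Omega$, and $K\cap\partial\Omega$ is a union of
disjoint chords of $K$. On each chord, $u=+\infty$ or $u=-\infty$. The normal is
locally Lipschitz on $K\cap\overline\Omega$, and on a chord it is horizontal and
perpendicular to the chord.
\end{lemma}

\begin{proof}
Work over a compact subset of $K$. The Jacobi field $h$ does not vanish, so $\Gamma$
is stable and has bounded curvature \cite{Sch}. The gradient estimate for positive
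solutions gives $|\nabla h|\le C|h|$. Since $|\nabla h|=|A(\ee_3^\top,\cdot)|$ and
$|\tr A|=|h|$, it follows that $|A|\le C|h|$. So for a horizontal unit vector $e$,
differentiating in the flat metric,
\begin{equation}\label{lip}
 |D_e\nu|\le C\sqrt{h^2+(\nu\cdot e)^2}.
\end{equation}
Thus $\nu$ is Lipschitz, and Gronwall's inequality has two consequences. First, a
horizontal slice through a point where $h$ is small is nearly straight, and $h$
stays small on it. Second, $h^2+(\nu\cdot e)^2$ changes by a bounded factor along a
flat geodesic of direction $e$.

Let $q(s)$, $0\le s\le1$, be a flat geodesic, and suppose that flat geodesics
$\sigma_s$ join $p$ to $q(s)$ for $s<1$. Suppose $h(p_n)\to0$ for some
$p_n\in\sigma_{s_n}$ with $s_n\to1$. The $p_n$ stay away from $p$ and $q(1)$. By the
second consequence, the slice through $p_n$ is uniformly transverse to
$\sigma_{s_n}$. By the first, it reaches a fixed compact subset of the triangle
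swept out by the $\sigma_s$, with $h\to0$. This is absurd. So $|h|$ is bounded below
on the triangle, and $\sigma_1$ exists by properness. Hence any two points of
$\Gamma$ are joined by a flat geodesic, and $\Gamma$ is a graph over a convex domain.

If $p_n\to p\in K\cap\partial\Omega$, then $|u(p_n)|\to\infty$ by properness. Also
$h(p_n)\to0$, since otherwise $Du$ would be bounded near $p$. The level curves
through the $p_n$ therefore converge to a chord, which lies in $\partial\Omega$. The
remaining assertions follow.
\end{proof}

From now until the end of \S\ref{class-section}, $M$ is locally semigraphical,
$\cZ=\{h=0\}$, and $V=\Pi(\cZ)$. Nodal curves of $h$ would cross at a degenerate
zero, so $\nabla h\ne0$ on $\cZ$. Thus $V$ is discrete, and the tangent plane turns
strictly monotonically along each line. By Schwarz reflection, $M$ is invariant
under rotation by $\pi$ about each line. The translations $2(v-v')$, $v,v'\in V$,
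generate a discrete group $T$ of {\bf periods}, and $V/T$ is finite. If $T$ has rank
$0$, then $V$ is a point. If it has rank $1$, then $V$ is an arithmetic progression
on a line, the {\bf axis}.

\begin{lemma}\label{vertex}
$M$ has bounded curvature. There is $\delta>0$ such that, for $v\in V$, the component
$N(v)$ of $M\cap\Pi^{-1}B(v,\delta)$ containing the line over $v$ consists of that
line, a multigraph over a sector
\[
 \{0<r<\delta,\ \theta_-<\theta<\theta_+\},
\]
and the rotation of this multigraph by $\pi$. The multigraph is strictly monotone in
$\theta$, is $-\infty$ on one side of the sector and $+\infty$ on the other, and has
finite radial limits at $v$ in all other directions.
\end{lemma}

\begin{proof}
Suppose the curvature is unbounded, and blow up at points of almost maximal
curvature. By \cite{Sch}, these points stay within bounded rescaled distance of
$\cZ$. Their heights diverge, because $V/T$ is finite. Since the turning is finite,
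the limit is a nonflat minimal surface in $\RR^3$ that is tangent to a fixed plane
along a line. This is impossible.

So for small $\delta$, $N(v)$ is parametrized by $(v+re^{i\vartheta(r,z)},z)$ with
$|r|<\delta$, and $|\vartheta(r,z)-\vartheta(0,z)|\le C|r|$. Since $h\ne0$ for
$r\ne0$, the bounded function $\vartheta$ is strictly monotone in $z$. Its limits as
$z\to\pm\infty$ describe translators invariant under vertical translation. These are
planes, so the limits do not depend on $r$.
\end{proof}

Every other component over $B(v,\delta)$ is described by Lemma~\ref{convex}. Hence
the completion $\widehat M$ of $M\setminus\cZ$ in the flat metric is a flat surface
whose boundary consists of straight {\bf edges} meeting at {\bf vertices}. An edge
is {\bf positive} or {\bf negative} according as $z\to+\infty$ or $z\to-\infty$
there. Each $v\in V$ gives two vertices, and one edge of each sign ends at each of
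them. An edge may also {\bf pass through} a point of $V$ without ending there.

If two edges overlap, with the surface on the same side, then one of the adjacent
graphs lies above the other along the whole overlap. We say the same of the edges.

\begin{lemma}\label{edges}
\begin{enumerate}[\upshape(a)]
\item Edges of the same sign are parallel.
\item A negative edge passing through $v$ lies below the negative edge of $N(v)$
with the surface on the same side. For positive edges, it lies above.
\item If an edge is a finite segment, then all edges of that sign with an endpoint
on its line join consecutive points of $V$.
\item If $T$ has rank $2$, then every edge is parallel to a period.
\item No positive edge is a complete line.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the curvature bound, as $z\to\pm\infty$ the surface $M-z\ee_3$ contains larger
and larger disks converging to the vertical plane through a given edge of that sign.
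Since $M$ is embedded, two such planes cannot cross.

(b) The first graph tends to $\pm\infty$ at $v$, while $N(v)$ has finite radial
limits.

(c) Let $e$ be a shortest edge of that sign on the line. Suppose it passes through
$v$, and let $e'$ be the edge of $N(v)$ of the same sign with the surface on the same
side. If $e'$ passed through an endpoint of $e$, then (b) would order $e$ and $e'$ in
both ways. If it ended there, it would equal $e$. So $e'$ is shorter than $e$, a
contradiction. Thus $e$ joins consecutive points of $V$. Now reflect repeatedly.

(d) Otherwise some edge is a ray, and $V$ has points arbitrarily close to it on the
side of the surface. Let $v$ be such a point, at distance $\eps$ from the ray. The
component over $B(v,\delta)$ adjacent to the ray is not $N(v)$, so it is a convex
graph whose domain omits $v$. It therefore has a second chord within $\eps$ of the
ray. For small $\eps$ the two chords are parallel, since they are disjoint and only
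two directions occur. By Lemma~\ref{convex} we can follow the thin corridor between
them backward until one of its edges ends, at some $v'$. There the corridor lies in
$N(v')$, all of whose edges end at $v'$. This is a contradiction.

(e) Let the edge be $\{y=0\}$, with the surface in $\{y>0\}$. By (d), some strip
$\{0<y<2\eps\}$ misses $V$. By Lemma~\ref{convex} we may assume that the surface is a
graph over this strip. Extend it by $+\infty$ to $\{y\le0\}$. Lemma~\ref{triangle},
with vertices $(0,\eps)$ and $(\pm X,-1)$ and with $X\to\infty$, bounds the extension
below on $\{y\le\eps/2\}$. This contradicts Lemma~\ref{halfspace}.
\end{proof}

\begin{lemma}\label{ends}
Let $u$ be a solution on $(0,\infty)\times(0,w)$ with infinite boundary values on
both long sides.
\begin{enumerate}[\upshape(a)]
\item The values are not both $+\infty$.
\item If $u(x,0)=-\infty$ and $u(x,w)=+\infty$, then as $x\to\infty$ we have
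$u_y\to\infty$ uniformly, and $u\to\infty$ uniformly on each set $\{y\ge\eps\}$.
\item If both values are $-\infty$, then $w\ge\pi$, and $u(x+\cdot,\cdot)-u(x,w/2)$
converges as $x\to\infty$ to a tilted grim reaper of width $w$. Moreover
$\max_yu(x,y)-u(x,w/2)$ is bounded for $x\ge1$.
\end{enumerate}
\end{lemma}

We speak of a {\bf planar end} in case (b) and a {\bf reaper end} in case (c).

\begin{proof}
Part (a) follows from \eqref{flux}. In (b), \eqref{flux} shows that $|h|=1/W$ is
integrable over $\{x>1\}$. It is also Lipschitz, so it tends to $0$. The slices are
then nearly straight and lie in the strip, so $\nu\to\pm\ee_2$ and $u_y\to\infty$.
Extend $u$ by $+\infty$ to $\{y\ge w\}$. Lemma~\ref{triangle}, with vertices
$(1,\eps/4)$, $(1,w+1)$ and $(X,w+1)$, bounds $u$ below on $\{x\ge1,\ y\ge\eps/2\}$.
Hence $u\to\infty$ on $\{y\ge\eps\}$.

For (c) we argue as in \cite[\S5]{MSTW}. Translate the graph to points where $u_y=0$
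and $x\to\infty$. Any limit lies in a slab and is tangent to $\ee_2$, so it is a
tilted grim reaper or a $\Delta$-wing, and the base point is on its midline. Hence
$w\ge\pi$, and for large $x$ the function $u(x,\cdot)$ has a single critical point
$y(x)$. It is smooth in $x$, stays in a compact subinterval, and $|Du|$ is bounded
along it. By \cite[Lemma 6.3]{HIMW}, in the form quoted in \cite[\S5]{MSTW}, a
gradient bound on such a curve implies one on $[1,\infty)\times I$ for every compact
$I\subset(0,w)$. So every limit has width $w$.

If $w>\pi$, the only limit with a horizontal tangent plane is the $\Delta$-wing. So
all distant critical points of $u(x,y(x))$ are strict maxima, and this function is
eventually monotone. Thus no limit is a $\Delta$-wing, and the sign of the slope is
fixed.
\end{proof}

\section{The Classification}\label{class-section}

\begin{proposition}\label{cases}
One of the following holds.
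\begin{enumerate}[\upshape(I)]
\item $\widehat M/T$ is compact, and no edge is a ray.
\item $V$ lies on a line $\Lambda$ transverse to the negative edges. The components
of $M$ over the two sides of $\Lambda$ are graphs over half-strips whose long sides
are edges, and there are finitely many of them modulo $T$.
\item $T$ has rank $2$, and some negative edge is a ray.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M$ is connected, it contains no complete graph.

{\em Rank $0$.} Let $V=\{0\}$, and let the positive $x$-axis be a negative edge with
the surface in $\{y>0\}$. Let $u_1<\dots<u_m$ be the components over $\{y>0\}$ that
meet $N(0)$. Across the positive $x$-axis $u_j(p)$ continues as $u_{j-1}(-p)$, and
across the negative $x$-axis as $u_{j+1}(-p)$, whenever those exist. By
Lemmas~\ref{convex} and~\ref{edges}, the domain of $u_j$ is a strip with a negative
upper edge, the half-plane, or a wedge bounded by the positive edge of $N(0)$.

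Suppose $u_j$ is the first that is not a strip. Let $b$ be the width of the domain of
$u_{j-1}$, with $b=0$ if $j=1$. A wedge contradicts Theorem~\ref{wedge}, because of
the negative edge on $y=-b$. Suppose $u_j$ is defined on the half-plane. Then
$u_{j+1}$, if it exists, has no negative edge, since it lies above $u_j$. Continue
$u_j$ across both halves of the $x$-axis, and by $+\infty$ beyond a positive edge.
The result contradicts Theorem~\ref{yeti}. So all the domains are strips, and (II)
holds with $\Lambda=\{x=0\}$.

{\em Sheets.} In positive rank, let the $x$-axis be parallel to a period
$\mathbf t$. The horizontal lines through $V$ are the {\bf rows}, and a {\bf sheet}
is a component of $M$ over a strip or half-plane between rows. Sheets are graphs over
convex domains, and overlapping sheets are ordered. A sheet is {\bf periodic} if a
nonzero multiple of $\mathbf t$ preserves it.

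Finitely many sheets meet each $N(v)$, so a nonperiodic sheet meets $N(v)$ for only
finitely many $v$. If $v$ is interior to a horizontal side of a sheet that misses
$N(v)$, then that side is an edge near $v$, by Lemma~\ref{convex}. Hence an unbounded
horizontal side of a nonperiodic sheet is eventually an edge.

Suppose such a sheet $u$ is unbounded in the direction $\mathbf t$. Then
$u(p+n\mathbf t)$ is monotone in $n$, and by properness it tends to $+\infty$ or to
$-\infty$. We say that the sheet {\em ascends} or {\em descends} in that direction. If
it ascends, no horizontal side is eventually negative. Otherwise infinitely many
translates would pass through one height over a fixed segment crossing that side,
contrary to properness. Likewise, if it descends, no such side is eventually
positive. With Lemma~\ref{ends}(a) this gives:
\begin{equation}\label{sheet}
 \parbox{0.85\textwidth}{\em An unbounded nonperiodic sheet whose domain lies in a
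 horizontal strip is a graph over a half-strip, descends, and has a reaper end.}
\end{equation}

{\em Rank $1$.} The only row is the axis. A periodic sheet is not defined on a
half-plane, since a grim reaper would touch it from below. So it lies over a strip
with a negative horizontal edge. A nonperiodic sheet does not lie over a strip, by
\eqref{sheet}. It does not lie over a half-plane, since it would have a negative ray
on one side and a positive ray on the other, contrary to Theorem~\ref{yeti}. It does
not have two nonparallel unbounded sides, by Lemma~\ref{edges}(a) and
Theorem~\ref{wedge}. So it lies over a half-strip transverse to the axis, and at least
one of its long sides is negative.

By Lemma~\ref{edges}(a), all sheets are of the same kind. Each meets some $N(v)$,
since otherwise it would be, or would extend to, a complete graph. So (I) or (II)
holds.

{\em Rank $2$.} Taking the rows parallel to the positive edges, we see from
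\eqref{sheet} that no positive edge is a ray. So all positive edges are finite. Now
take the rows parallel to the negative edges, and suppose (III) fails. By
\eqref{sheet}, every sheet is periodic or bounded. (A half-strip sheet has a negative
ray; see the proof of Proposition~\ref{shingle}.) A periodic sheet meets some $N(v)$,
and a bounded sheet abuts a positive edge. So there are finitely many sheets modulo
$T$, and (I) holds.
\end{proof}

\begin{proposition}\label{graph}
In cases {\upshape(I)} and {\upshape(II)}, $M$ is semigraphical.
\end{proposition}

\begin{proof}
Let the negative edges be parallel to the $x$-axis, and call an edge {\em full} if it
is a complete line. Full edges are negative. By Lemma~\ref{edges}(c) and
Proposition~\ref{cases}, no other edge passes through a point of $V$.

For $p\in M\setminus\cZ$, let $g(p)\in(0,\infty]$ be the least $s>0$ with
$p+s\ee_3\in M$. The function $g$ is continuous, and where finite it is locally a
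difference of two solutions. Suppose that $m:=\inf g<\infty$.

\setcounter{claim}{0}
\begin{claim}\label{nomin}
No minimizing sequence for $g$ converges in $M$.
\end{claim}

If the limit is not on $\cZ$, then $g\equiv m$ on a component of $M\setminus\cZ$.
Along a line bounding that component, the tangent planes at heights $z$ and $z+m$
agree for all $z$. This contradicts finite turning.

Suppose the limit $p$ is on $\cZ$. Then $m>0$ by Lemma~\ref{vertex}, and $M$ and
$M-m\ee_3$ are tangent at $p$. Write them near $p$ as graphs $\phi(s,z)$ and
$\tilde\phi(s,z)$ over the tangent plane, vanishing on the line $s=0$ and increasing
in $z$ for $s>0$. If $\tilde\phi>\phi$ at a point near $p$ with $s>0$, then
$\tilde\phi(s,z-\eps)=\phi(s,z)$ there for some small $\eps>0$, and $g\le m-\eps$. So
$\tilde\phi\le\phi$ for $s>0$. By Hopf's lemma the surfaces coincide near $p$, and we
are back in the first case.

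\begin{claim}\label{noedge}
Suppose $p_n$ converges in $\widehat M$, $|z(p_n)|\to\infty$, and $g(p_n)$ is bounded.
Then the limit is on a full edge.
\end{claim}

The part of $\widehat M$ over a compact set is compact. So we may assume that the
points $p_n+g(p_n)\ee_3$ also converge. The two limits lie on edges $e$ and $e^+$ of
the same sign. Suppose the first limit is not on a full edge.

If $e^+$ is full, it passes through an endpoint of $e$ and lies below $e$ by
Lemma~\ref{edges}(b), which is absurd. Otherwise neither edge passes through $V$. If
the limits do not project to $V$, the edges then have a common endpoint and
direction, so they coincide. This is impossible, since $M$ is a single graph near an
edge. If the limits project to $v\in V$, both sequences lie in $N(v)$. But two points
of $N(v)$ with the same projection have angles $\vartheta$ differing by at least
$\pi$, whereas here the angles have the same limit.

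\begin{claim}\label{noreaper}
In case {\upshape(II)}, $g=\infty$ on every reaper end.
\end{claim}

Here an {\em end} is a component over one side of $\Lambda$. When two ends overlap,
the upper one has no negative edge inside the lower one, and the lower one has no
positive edge inside the upper one. So an end below a reaper end is again a reaper
end, over a smaller or equal half-strip. If the claim fails, there is therefore a
reaper end $E_1$ with nothing below it and with an end $E_2$ above it.

No $v\in V$ is interior to the base of $E_1$, since the end containing the negative
ray of $N(v)$ on that side would lie below $E_1$. The edges of $E_1$ are not both
full, since $E_1$ would then extend to a complete graph. So we may assume that $E_1$
lies in the strip $S=\RR\times(0,w)$, where $w\ge\pi$ and $S\cap V=\emptyset$, and
that the positive $x$-axis is an edge of $E_1$ ending at $0\in V$.

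The end $E_2$ has no edge inside $S$. Nor has it an edge on $y=0$ with the surface in
$\{y>0\}$. Indeed, a full edge would lie below $E_1$, the negative ray from $0$ belongs
to $E_1$, and a positive ray from $0$ in that direction has the surface in $\{y<0\}$,
by Lemma~\ref{vertex}. So $E_2$ is strictly wider than $E_1$. If $E_2$ is a reaper end,
then its limiting slope is $+\sigma$, because $\sigma$ is increasing and $E_2$ lies
above $E_1$. This argument applies to any reaper end that has an end below it.
Together with Lemma~\ref{ends}(b), it shows that {\em every end with an end below it
tends to $+\infty$, uniformly away from its negative edges}.

Continue $E_1$ and $E_2$ to graphs $u_1<u_2$ over $S$. The domain of $u_2$ is either
$S$ cut off by a positive edge on $\Lambda$, or all of $S$. In the second case $u_1$ is
also defined on all of $S$, so both ends of $u_2$ have ends below them. Near $0$, the
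graph of $u_2$ is a part of $N(0)$ at angular distance at least $\pi$ from the negative
edge. So $u_2$ has no negative edge on $y=0$. Thus, on each set $\{0<y\le w-\eps\}$,
the function $u_2$ is bounded below and tends to $+\infty$ at both ends of its domain.
For small $\eps$,
\[
 u_2-\log\sin(y+\eps),\qquad 0<y<\pi-\eps,
\]
then has an interior minimum. This contradiction proves Claim~\ref{noreaper}.

Discard the far parts of the reaper ends. Let $R$ be the union of the far parts of the
planar ends and of thin collars along what remains of the full edges, chosen
$T$-invariantly. After a reflection and a translation, a component of $R$ is the graph
of a function $u$ over a region whose sections $\{x=\text{const}\}$ are intervals
starting on a negative edge $y=0$. By Lemmas~\ref{convex} and~\ref{ends}(b), we may
assume that $u_y>0$ there, and that $u_y\to\infty$ at infinity in the planar ends. For
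small $s>0$, consider
\[
 g_s(x,y)=g(x,y)+u(x,y)-u(x,y-s)\qquad(y>s).
\]
Where finite, this is a difference of two solutions. It tends to $\infty$ as
$y\downarrow s$, at positive edges, and at infinity in planar ends. In case (I) it is
periodic. So its minimum is attained on the relative boundary $\partial R$ of $R$ in
$M$, where $g_s\ge g$. Letting $s\to0$ gives $\inf_Rg\ge\inf_{\partial R}g$.

We may therefore choose a minimizing sequence in the rest of $M$, whose closure in
$\widehat M$ is compact modulo $T$. That closure meets full edges only in reaper ends,
where $g=\infty$. This contradicts Claims~\ref{nomin} and~\ref{noedge}. Hence
$g\equiv\infty$, and $M\setminus\cZ$ is a graph.
\end{proof}

\begin{proposition}\label{shingle}
In case {\upshape(III)}, $M$ is a shingled Scherkenoid, $w\ge\pi$, and $P(Q)$ is long.
\end{proposition}

\begin{proof}
Take the rows parallel to the negative edges. They are equally spaced, at distance $w$
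say. By \eqref{sheet}, some sheet lies over a half-strip, cut off by a transverse
positive edge. Distinct chords in Lemma~\ref{convex} are disjoint. So the long sides of
this half-strip lie on rows, and the negative edge on each is a ray from a vertex. By
Lemma~\ref{ends}(c), $w\ge\pi$.

Say the half-strip points right. Its strip contains no left-pointing half-strip and no
periodic sheet, since either would cross some translate of it. By
Lemma~\ref{edges}(c), every point of $V$ on the two adjacent rows emits a negative ray
on the side of this strip, and these rays all point right. By reflection, every strip
contains half-strips, pointing alternately right and left.

The half-strips in a strip correspond bijectively to the points of $V$ on either
adjacent row, so all rows carry equally many points per period. If $\mathbf L$ is the
lattice generated by $V-V$, then $V$ consists of at least three of the four cosets of
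$T=2\mathbf L$. Hence, after a translation, $V=\mathbf L$. Let $\tau=(a,0)$ generate
$V\cap\{y=0\}$.

{\em There are no bounded sheets.} The negative rays fix the sense of turning at each
vertex. By Lemma~\ref{vertex}, a positive edge that ends on the boundary of a
right-pointing strip, from within that strip, has the surface on its right. Suppose
such a strip contains a bounded sheet. It lies between two positive edges $e,e'$, and
the right-hand one does not end on the boundary of the strip. So the positive edges,
which by Lemma~\ref{edges}(c) are translates of one primitive vector $\mathbf c$, cross
$q\ge2$ strips.

Choose the bounded sheet as short as possible. Then $e$ and $e'$ lie on adjacent
lattice lines, since a positive edge between them would bound a shorter sheet above it.
Adjacent lattice lines in this direction are a horizontal distance $a/q$ apart, and $e$
and $e'$ cross a common strip. So $e'=e+\mathbf b$, where
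\[
 \mathbf b=\frac{q'}q\,\mathbf c\pm\frac1q\,\tau,\qquad 0<|q'|\le q-1 .
\]
In particular $|\mathbf b|\le\max(|\mathbf c|,a)$. Apply Lemma~\ref{convex} between the
two lattice lines. It shows that $M$ contains a graph over the parallelogram spanned by
$e$ and $e'$, whose area is $aw$. Since $\mathbf b$ is not horizontal, this graph is
bounded below. Lemma~\ref{long}(c) gives $|\mathbf b|>|\mathbf c|$ and
$aw/|\mathbf b|<\pi\le w$, so also $|\mathbf b|>a$. This is a contradiction.

Thus all sheets are half-strips. Adjacent strips point in opposite directions, so a
positive edge crosses only one strip. We may therefore assume that the sheets over
$\{0<y<w\}$ are graphs $u_n$ over $\Omega_Q+n\tau$, with $Q=(c,w)$. Because of the
positive edges, $u_n<u_{n+1}$. By Lemma~\ref{edges}(b), the endpoints of their negative
rays occur in the same order. So there are $k,k'\ge0$, independent of $n$, such that
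the rays of $u_n$ start at $(n+k)\tau$ and at $Q+(n+k')\tau$. Between the slanted side
and these points, $u_n$ is finite except at vertices. If $k=k'=0$, then $u_0$ generates
a Scherkenoid, which is all of $M$ and has rank $1$. So $k+k'>0$.

Suppose $k\ge1$. Then $u_0$ is the highest sheet over the segment $(0,\tau)$. It
continues across that segment as the highest sheet of the next strip, which is the one
with positive edge $[\tau,\tau-Q]$. So $M$ contains a graph over $P(Q)$ that is bounded
below and is $+\infty$ on the marked sides. By Lemma~\ref{long}(c), $P(Q)$ is long.

If also $k'\ge1$, this graph continues in the same way over the whole strip between
$\RR Q$ and $\tau+\RR Q$. It has period $2Q$ and equals $+\infty$ on half of the
boundary, contrary to \eqref{flux}. So exactly one of $k,k'$ is positive, and after a
reflection it is $k$.
\end{proof}

Propositions~\ref{cases}, \ref{graph} and~\ref{shingle}, together with
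\cite[Theorem 1]{MSTW}, prove the classification in Theorem~\ref{main}. They also prove
the necessity of its conditions, since a shingled Scherkenoid falls under case (III).

\section{Existence of Shingled Scherkenoids}\label{exist-section}

\begin{theorem}\label{exist}
If $w\ge\pi$, $k\ge1$ and $P(Q)$ is long, then there is a shingled Scherkenoid of type
$(a,Q,k)$.
\end{theorem}

The next lemma includes the last assertion of Theorem~\ref{main}.

\begin{lemma}\label{shear}
If $P(Q)$ is long, then so is $P(Q-\tau)$. For fixed $a$ and $w$, $P(Q)$ is long when
$c$ is sufficiently negative.
\end{lemma}

\begin{proof}
The boundary of $P(Q)\cap P(Q-\tau)$ consists of parts of the marked sides of $P(Q)$
and of the unmarked sides of $P(Q-\tau)$. If only the first were long, Lemmas~\ref{long}
and~\ref{compare} would give solutions with $u\ge v+C$ on the intersection for every $C$.

As $c\to-\infty$, the width $\omega=aw/|Q-\tau|$ tends to $0$. Consider the Scherk
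solution with the angle and width of $P(Q)$. Its marked sides have length $|Q|$. By
\eqref{lip}, $1/W\le C\omega$ at distance at least $1$ from its vertices. So
\eqref{flux} gives $L-|Q|\le C\omega^2L+C\omega$, and hence $L=|Q|+o(1)$. On the other
hand, $|Q-\tau|-|Q|\to a$.
\end{proof}

For $w\ge\pi$, let $S$ be the Scherkenoid solution on $\Omega_Q$ \cite{HMW1}. It is
$+\infty$ on $[0,Q]$ and $-\infty$ on the horizontal sides, and its graph extends
smoothly to the two vertical lines. The monotonicity below is closely related to the
description of its Gauss map in \cite{HMW1}. We include a proof.

\begin{lemma}\label{monotone}
We have $S_x\le0$, and $\max_yS(x,y)\to-\infty$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The limiting slope in Lemma~\ref{ends}(c) is $-\sigma(w)$. Otherwise $w>\pi$, and a grim
reaper of width $\pi$ would touch $S$ from below.

Suppose $S_x(p)>0$. There is a tilted grim reaper $G$ over a horizontal strip with
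$DG(p)=DS(p)$. Critical points of $S-G$ persist under small translations, so we may
assume that no side of that strip lies on $y=0$ or $y=w$. As in \cite{MSTW}, the level
set of $S-G$ through a critical point contains a tree with at least four ends. Now
$S-G=+\infty$ on the slanted side, and $S-G\to-\infty$ as $x\to\infty$ away from the
sides of the strip of $G$. A horizontal side of the common domain that belongs to $S$
contributes one end, at its vertex. A side that belongs to $G$ contributes one end, at
infinity, since $S-G$ is monotone in $y$ near it for large $x$. So there are only two
ends, a contradiction.

The second assertion is clear if $w>\pi$. If $w=\pi$ and it fails, then $S$ decreases to
$C+\log\sin y$. Choose $x_0$ with $x+x_0\ge1$ on $\Omega_Q$. Given $X$, if $\lambda<1$ is
close to $1$, then a computation shows that
\[
 C+\lambda^2\log\cos\frac{y-\pi/2}{\lambda}+\frac12\log\frac{X+x_0}{x+x_0}
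\]
is a subsolution on $\{x\le X,\ |y-\pi/2|<\lambda\pi/2\}$. It lies below $S$ on the
boundary, hence inside. Letting $X\to\infty$ gives $S=\infty$ on the midline, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
For $1\le j\le k$, let $I_j$ be the open segment from $(j-1)\tau$ to $j\tau$, and let
$\rho_j$ be rotation by $\pi$ about its midpoint. Put
\[
 \cO=\Omega_Q\cup I_1\cup\dots\cup I_k,\qquad J_j=[Q,j\tau]\quad(0\le j\le k).
\]
Let $B$ be the union of the open upper side of $\Omega_Q$ and the open lower side beyond
$k\tau$.

A continuous function $v:\cO\to(-\infty,\infty]$ is a {\em supersolution on $\cO$} if,
for each $j$, extending it by $v\circ\rho_j$ gives a well-defined viscosity supersolution
on $\Omega_Q\cup I_j\cup\rho_j\Omega_Q$. Solutions on $\cO$ are defined likewise. Let
$\cF$ be the set of finite supersolutions on $\cO$ with $v\ge S$ on $\Omega_Q$.

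\setcounter{claim}{0}
\begin{claim}\label{super}
Some $v\in\cF$ is locally bounded above near $B$ and equals $S(\cdot-k\tau)$ for large $x$.
\end{claim}

Start with $v=S(\cdot-k\tau)$, extended by $+\infty$. By Lemma~\ref{monotone}, $v\ge S$.
We lower $v$ in steps, so that it becomes finite to the right of $J_k$, then of
$J_{k-1}$, and so on. At each step it will be $+\infty$ to the left of that segment, and
locally bounded above near $B$ to the right of it.

Each step uses a bounded region $D\subset\Omega_Q$ and a solution $s$ that is bounded
below on $D$. Off the lines $y=0$ and $y=w$, the boundary of $D$ consists of sides on
which $s=+\infty$ and of one {\em outer side} on which $v$ is bounded above. Choose $C$
with $s+C\ge v+1$ on the outer side, and replace $v$ by $\min(v,s+C)$ on $D$. This gives a
supersolution. Since $S=-\infty$ on the two lines, Lemma~\ref{compare} gives $s+C\ge S$ on
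$D$. So the inequality $v\ge S$ persists.

In the first step, $s$ is a Scherkenoid solution over a half-strip in $\{-1<y<w+1\}$ whose
slanted side contains $J_k$. The region $D$ lies between $J_k$ and a distant
cross-section, which is the outer side.

Now suppose $v$ is finite to the right of $J_j$, where $j\ge1$. The parallelogram
\[
 P_j=P\bigl(Q-(j-1)\tau\bigr)+(j-1)\tau
\]
has $J_{j-1}$ as a marked side and $J_j$ as an unmarked side. It is long by
Lemma~\ref{shear}. Take $P_j'$ and $s$ from Lemma~\ref{long}(b), and let
$D=P_j'\cap\Omega_Q$. The outer side is parallel to $J_j$ and slightly to its right. Since
$s\circ\rho_j=s$, the new function, extended by $s+C$ to $I_j$, is a supersolution across
$I_j$. It is finite to the right of $J_{j-1}$. This proves Claim~\ref{super}.

\begin{claim}\label{perron}
The function $u=\inf\cF$ is a solution on $\cO$. It is $+\infty$ on $J_0$ and $-\infty$ on
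$B$, and $\max_yu(x,y)\to-\infty$ as $x\to\infty$.
\end{claim}

Members of $\cF$ are locally uniformly bounded below. On $\Omega_Q$ this is clear. Near a
point of $I_j$, taken as the origin, compare with the minimal graph
$\lambda\log(\cos(x/\lambda)/\cos(y/\lambda))$ on the rectangle $|x|<\lambda\pi/2$,
$|y|<\lambda\pi/4$. It is a subsolution, is bounded above, and is $-\infty$ on the vertical
sides. On the horizontal sides we have the lower bound from $S$.

The class $\cF$ is closed under minima. It is also closed under replacement by the solution
of the Dirichlet problem on a small disk. For a disk centered on $I_j$, we replace
simultaneously on its image under $\rho_j$, choosing the two disks equal or disjoint. The
replacement stays above $S$ by the maximum principle. Perron's argument
\cite[\S2.8]{GT}, with the interior gradient estimate, now shows that $u$ is a solution.

Since $u\ge S$, it is $+\infty$ on $J_0$. Let $v$ be as in Claim~\ref{super}. On a small
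half-disk centered at $p\in B$, solve the Dirichlet problem with continuous data that
exceed $\sup v$ on the arc and equal $-n$ at $p$. This is possible because the half-disk is
convex. The minimum of this solution and $v$ is in $\cF$, so $\limsup_pu\le-n$ for every
$n$. The last assertion follows from $u\le v$ and Lemma~\ref{monotone}.

\begin{claim}\label{order}
$u(p+\tau)<u(p)$ whenever $p$ and $p+\tau$ are in $\cO$.
\end{claim}

Let $v\in\cF$, and extend $v(\cdot-\tau)$ by $+\infty$. This is a supersolution on $\cO$,
because translation by $\tau$ conjugates $\rho_j$ to $\rho_{j+1}$. By Lemma~\ref{monotone}
it lies above $S$. So $\min(v,v(\cdot-\tau))\in\cF$, and hence $u\le u(\cdot-\tau)$. The two
functions differ near $J_0+\tau$, so the strong maximum principle gives
Claim~\ref{order}.

Let $\mathcal G$ be the group generated by $\rho_1$ and the rotations by $\pi$ about $0$ and
$Q$. It consists of the maps $p\mapsto\pm p+\lambda$ with $\lambda\in\ZZ\tau+2\ZZ Q$. Let $M$
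be the union of the $\mathcal G$-images of the graph of $u$ and the vertical lines over
$\ZZ\tau+\ZZ Q$.

Over $\{0<y<w\}$, these images are the graphs of $u_n=u(\cdot-n\tau)$. By Claim~\ref{order}
they are disjoint, also over the segments where they continue into the next strip. By
Claim~\ref{perron} they are locally finite in $\RR^3$. So away from the lines, $M$ is a
properly embedded translator with $H\ne0$.

Let $\gamma$ be the angle of $\Omega_Q$ at $0$. Near the line over $Q$, and at bounded
heights, $M$ consists of a graph over a sector of angle $\pi-\gamma$ and its rotation by
$\pi$. Near the line over $0$, it consists of the multigraph
\[
 u^*(r,\theta)=u\bigl((k-j)\tau+re^{i(\theta-j\pi)}\bigr),
 \qquad j\pi\le\theta\le(j+1)\pi,\quad 0<\theta<k\pi+\gamma,
\]
and its rotation by $\pi$. All other sheets tend to $-\infty$ at these points. By
Claim~\ref{order}, $u^*(r,\theta+\pi)>u^*(r,\theta)$. Proposition~\ref{regular} below and
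Schwarz reflection show that $M$ is smooth and embedded along both lines, with turning
angles $\pi-\gamma$ and $k\pi+\gamma$.

Finally, the graph of $u$ is joined in $M$ to its images under the three generators of
$\mathcal G$. So $M$ is connected, and it is a shingled Scherkenoid of type $(a,Q,k)$.
\end{proof}

It remains to prove the regularity used above. For a sector of angle $\pi$, it is the last
proposition of \cite{MSTW}.

\begin{proposition}\label{regular}
Let $u$ be a solution on a sector $\{0<r<r_0,\ 0<\theta<\Theta\}$ in the universal cover of
the punctured plane. Suppose that $u=-\infty$ on $\theta=0$, that $u=+\infty$ on
$\theta=\Theta$, and that $u(r,\theta+\pi)\ge u(r,\theta)$ wherever both are defined. Then
the graph of $u$, together with the $z$-axis, is a smooth immersed surface with boundary.
\end{proposition}

\begin{proof}
Fix a height $z_0$ and a small angle $\theta_1$. Take half of a pitchfork \cite{HMW1} with
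its vertex on the side $\theta=0$, its positive ray parallel to $\theta=2\theta_1$, and its
domain on the side of smaller angles. After a vertical translation that does not depend on
the position of the vertex, it is an upper barrier for $u$ in a fixed small disk. Letting
the vertex tend to the origin shows that $u$ is bounded above on a small sector
$\{\theta\le\theta_1,\ r\le r_1\}$.

For every $K$, the function $K\theta-r^2/2$ is a supersolution. Given $n$, if $K$ is large,
Lemma~\ref{compare} gives $u\le K\theta-r^2/2-n$ on that sector. The same argument works
from below near $\theta=\Theta$, using the negative ray of the pitchfork and the subsolution
$K\theta$. So there is $\eps>0$ such that, for $r<\eps$,
\begin{equation}\label{away}
 u<z_0-1\quad\text{if }\theta<\eps,\qquad u>z_0+1\quad\text{if }\theta>\Theta-\eps .
\end{equation}

Over each convex subsector, the graph is calibrated, and so minimizes area for
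$e^{-z}\delta_{ij}$. In particular, its area in balls of radius $\rho$ about $(0,0,z_0)$ is
$O(\rho^2)$. Dilate about that point. By the boundary monotonicity formula \cite{All}, a
subsequence of the subgraphs converges to a cone $E$ that minimizes perimeter over each
convex subsector. Away from the axis, $\partial E$ is smooth and has multiplicity one, so it
consists of cones over arcs of great circles. A great circle that is not a meridian takes
every value of $\theta$, which \eqref{away} forbids. Hence $\partial E$ consists of vertical
half-planes at angles $\phi_1<\dots<\phi_m$, and $m$ is odd by \eqref{away}.

Suppose $m\ge3$. Then $E$ contains the wedge $\phi_1<\theta<\phi_2$ and omits the wedge
$\phi_2<\theta<\phi_3$. Minimality gives $\phi_2-\phi_1\ge\pi$. But the hypothesis
$u(r,\theta+\pi)\ge u(r,\theta)$ then puts the angles slightly greater than $\phi_2$ in $E$,
a contradiction. So $m=1$ and the density is $1/2$. Allard's boundary regularity theorem
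\cite{All} and elliptic regularity complete the proof.
\end{proof}

\end{document}
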